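\documentclass{amsart}
\usepackage[a4paper, total={5.4in, 8in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\mf}{\mathfrak}
\newcommand{\ms}{\mathscr}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title{Stable frontals of arbitrary corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

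\begin{abstract}
We classify the stable frontals of corank $1$ from $\C^n$ to $\C^{n+1}$ for every $n$, settling a conjecture of Mu\~noz-Cabello, Nu\~no-Ballesteros and Oset Sinha. We then drop the corank hypothesis. We prove that the Nash lift of a stable frontal has corank at most $1$ when $n\le 3$, and deduce the complete list of stable frontals from $\C^3$ to $\C^4$. For every $n\ge5$, we construct uncountably many inequivalent stable frontals whose lift has corank $2$. Among weighted homogeneous frontals, we show that such germs first appear in dimension $6$.
\end{abstract}

\maketitle

\section{Introduction}

Frontals are singular hypersurfaces that keep a tangent hyperplane at their singular points. A map germ $f\colon(\C^n,0)\to(\C^{n+1},0)$ is frontal when it lifts to an integral map $\tilde f$ into $PT^*\C^{n+1}$, and it is a wave front when $\tilde f$ is an immersion. It is stable if all its frontal unfoldings are trivial. Arnol'd described the stable wave fronts by means of generating families \cite{AGV}, and Givental' studied stable projections of a fixed singular Lagrangian variety \cite{Givental}. Ishikawa \cite{Ishikawa05} characterised stability when $\tilde f$ has corank at most $1$.

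In \cite{MNO}, Mu\~noz-Cabello, Nu\~no-Ballesteros and Oset Sinha turned this into a deformation theory of frontals. They listed the five stable germs of corank $1$ for $n=3$, extending the case $n=2$ of \cite{Nuno}, and conjectured that the stable germs of corank $1$ are Ishikawa's singularities $A_{i,j}$ in every dimension. Their theory and its continuation \cite{MNO2} require $\tilde f$ to have corank at most $1$, since in higher corank the infinitesimal deformations need not form a vector space. In this paper we remove each of the two restrictions in their classification: the one on the dimension and the one on the corank.

In Section \ref{frontals} we obtain conditions for stability that hold in any corank. Section \ref{corank1} proves the conjecture (Theorem \ref{thm:corank1}). The closest earlier result is the Mather-type equivalence criterion of Bogaevski and Ishikawa \cite{BI} for stable Lagrange projections of open Whitney umbrellas; our proof is direct. Section \ref{corank2} deals with the least degenerate frontals whose lift has corank $2$. We show that they are never stable for $n\le4$, and we construct stable ones, with a modulus, for all $n\ge5$ (Theorem \ref{thm:examples}). We know of no earlier stable frontal with a lift of corank $2$. In Section \ref{multiplicity} we bound the multiplicity of a stable frontal by restricting it to a curve. Finally, in Section \ref{dimension3} we classify all stable frontals from $\C^3$ to $\C^4$, with no assumption on the corank (Theorem \ref{thm:list}). There are seven monogerms and fifteen multigerms in all.

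Thus the lift of a stable frontal always has corank at most $1$ for $n\le3$, and this fails for $n\ge5$. In dimension $4$ we prove it for weighted homogeneous germs (Theorem \ref{thm:wh}), but the general case remains open.

All maps are holomorphic and all frontals are proper, that is, generically immersive. Equivalence means $\ms A$-equivalence.

\section{Frontal map-germs}\label{frontals}

In suitable target coordinates, a frontal is given by $f=(x,z)$, with $x=(x_1,\dots,x_n)$ and
\[
dz=p_1\,dx_1+\dots+p_n\,dx_n,\qquad p_i\in\mf m_n\subset\OO_n .
\]
The Jacobian determinant $J$ of $x$ is not zero, so the $\p/\p x_i$ are meromorphic vector fields on the source. The \textbf{Nash lift} is $\tilde f=(x,z,p)$, and its corank is the \textbf{integral corank} of $f$. We say that $\tilde f$ is \textbf{immersive in codimension $1$} if its non-immersive locus has codimension at least $2$.

A frontal unfolding $F=(x,z,s)$ with parameters $s=(s_1,\dots,s_r)$ satisfies
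\[
dz=\sum_i p_i\,dx_i+\sum_j h_j\,ds_j ,
\]
where the $p_i$ extend those of $f$. We call $h_j=\p_{s_j}z-\sum p_i\,\p_{s_j}x_i$ its \textbf{generating functions}. If $f$ is stable, $F$ is equivalent to a \textbf{prism} $f\times\id$. It is then stable as well, because unfoldings of the prism are unfoldings of $f$.

Following Ishikawa \cite{Ishikawa05,Ishikawa18}, we set
\begin{gather*}
\Omega_f=\Omega^1_n/\OO_n\{dx_i,dp_i\},\qquad R_f=\ker(d\colon\OO_n\to\Omega_f),\\
R_x=\{h\in\OO_n: dh\in\OO_n\{dx_i\}\},\qquad M_f=f^*\OO_{n+1}\{1,p_1,\dots,p_n\}\subseteq R_f .
\end{gather*}
Let $\Der(-\log f)$ be the module of target vector fields $\eta$ tangent to the image, that is, with $\eta_z=\sum p_i\eta_i$ along $f$. Then $M_f\cong\theta_{n+1}/\Der(-\log f)$, so the minimal number of generators of $M_f$ is
\begin{equation}\label{eq:ell}
\ell(f)=n+1-\dim\{\eta(0):\eta\in\Der(-\log f)\}\le n+1 .
\end{equation}
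A change of coordinates multiplies $M_f$ by a unit of the ring $R_f$. Hence the equality $M_f=R_f$ is independent of the coordinates. It passes from a prism over $f$ to $f$ by restriction.

\begin{lemma}\label{lem:trivial}
The generating functions of a trivial unfolding $F$ lie in the module $F^*\OO_{n+1+r}\{1,p_1,\dots,p_n\}$. If $\tilde f$ is immersive in codimension $1$, the converse holds, and every $\eta\in\Der(-\log f)$ lifts to the source.
\end{lemma}

\begin{proof}
For the last claim, consider the meromorphic field $\zeta=\sum\eta_i\,\p/\p x_i$ on the source. Differentiating $\eta_z=\sum p_i\eta_i$ and using $\p p_i/\p x_j=\p p_j/\p x_i$, we get
\[
\zeta(p_j)=\frac{\p\eta_z}{\p x_j}-\sum_i p_i\frac{\p\eta_i}{\p x_j}\in\OO_n .
\]
So $\zeta$ is holomorphic wherever $\tilde f$ is immersive, and everywhere by Hartogs' theorem.

By the Thom--Levine criterion (see \cite{MN}), $F$ is trivial if and only if there are liftable fields $\p_{s_j}+\eta^j$ with $\eta^j(s)=0$. Such a field is tangent to the image exactly when $h_j=\eta^j_z-\sum p_i\eta^j_i$. If $\tilde f$ is immersive in codimension $1$, so is $\tilde F$, and tangent fields are liftable.
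\end{proof}

For a symmetric matrix $B$, we define
\[
f_B=(x_B,z_B)=\big(x+Bp,\ z+\tfrac12p^TBp\big).
\]
Since $dz_B=\sum p_i\,d(x_B)_i$, this is a frontal with the same $p$ as $f$. The use of $J^2$ to construct frontals, in the next statement, is due to Nishimura \cite{Nishimura}.

\begin{proposition}\label{prop:necessary}
If $f$ is stable, then:
\begin{enumerate}
\item $J^2\OO_n\subseteq R_x\subseteq M_f$;
\item $f$ and $x$ are finite;
\item $M_f$ is the ring $\tilde f^*\OO_{2n+1}$;
\item $\tilde f$ is immersive in codimension $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Cramer's rule gives $J\Omega_n^1\subseteq\OO_n\{dx_i\}$, so $J^2\OO_n\subseteq R_x$. Any $h\in R_x$ is the generating function of the frontal unfolding $(x,z+sh,s)$, which proves (1). Therefore $\OO_n\cong J^2\OO_n$ is a submodule of a finite $\OO_{n+1}$-module, and $f$ is finite. Since $z$ is constant on $x^{-1}(0)$, so is $x$. The unfolding $(f_{sB},s)$ has generating function $-\frac12p^TBp$, so $p_ip_j\in M_f$ and (3) follows.

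For (4), let $J_0$ be a reduced equation of $J=0$, and put $h=JJ_0^2\in R_x$. At a general point of a component of $J=0$ there are coordinates with $x=(w,y^{m+1})$. There $h$ is $y^{m+2}$ times a unit, so $\p h/\p x_n$ is $y$ times a unit. Hence the lift of $(x,z+sh,s)$ is immersive at that point for all but at most one value of $s$. This lift is thus immersive in codimension $1$, and the unfolding is a prism over $f$.
\end{proof}

For a stable germ, we call $e(f)=\dim\OO_n/(x)$ its \textbf{multiplicity}. In corank $k$ we have $e(f)\ge2^k$. The following criterion is due to Ishikawa \cite{Ishikawa05} in integral corank at most $1$.

\begin{proposition}\label{prop:sufficient}
If $f$ is finite, $\tilde f$ is immersive in codimension $1$ and $M_f=R_f$, then $f$ is stable.
\end{proposition}

\begin{proof}
Let $F$ be a frontal unfolding with $r$ parameters, and put $\OO=\OO_{n+r}$. Define $\Omega_{(r)}$ and $R_{(r)}$ like $\Omega_f$ and $R_f$, but with forms relative to $s$. Since $\sum dp_i\wedge dx_i=0$, there is a complex
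\begin{equation}\label{eq:resolution}
0\to\OO^n\xrightarrow{(\p x,\p p)}\OO^{2n}\xrightarrow{(dp,-dx)}\OO^n\to\Omega_{(r)}\to0 .
\end{equation}
The maximal minors of both matrices generate ideals of grade at least $2$, so it is exact by \cite{BE}. The same holds after setting $s_r=0$. Hence $s_r$ is not a zero divisor on $\Omega_{(r)}$, and $R_{(r)}/s_rR_{(r)}$ embeds in $R_{(r-1)}$. By induction and Nakayama's lemma, $1,p_1,\dots,p_n$ generate $R_{(r)}$ over $\OO_{n+1+r}$. The relative differential of $h_j$ is $\sum(\p_{s_j}p_i\,dx_i-\p_{s_j}x_i\,dp_i)$, so $h_j\in R_{(r)}$ and Lemma \ref{lem:trivial} applies.
\end{proof}

\begin{lemma}\label{lem:rotation}
Let $f$ be stable. For all $B$ in a Zariski open neighbourhood of $0$, $f_B$ is stable and $M_{f_B}=M_f$. Moreover,
\begin{equation}\label{eq:hessian}
J^2\,\frac{\p p_i}{\p x_j}\,\OO_n\subseteq M_f\qquad\text{for all } i,j.
\end{equation}
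\end{lemma}

\begin{proof}
Let $M=M_f$, with maximal ideal $\mf n$. The condition that $1,p_1,\dots,p_n$ span $M/(x_B,z_B)M$ holds at $B=0$. It can be checked modulo $\mf n^{n+2}$, so it is Zariski open. Assume it holds, and let $G$ be a frontal unfolding of $f_B$. Then $G_{-B}$ is an unfolding of $f$, with the same $p_i$ and $h_j$, and it is trivial. So the analytic algebra $\ms M$ generated by $s,x,z,p$ contains the $h_j$ and satisfies $\ms M/(s)\ms M=M$. By the preparation theorem, $1,p_1,\dots,p_n$ generate $\ms M$ over the target ring of $G$. Hence $G$ is trivial by Lemma \ref{lem:trivial}.

The Jacobian of $x_B$ is $J_B=J\det(I+BH)$, where $H=(\p p_i/\p x_j)$ is symmetric. For $\phi\in\OO_n$, the expression $J_B^2\phi$ is a polynomial in $B$ with values in $M$. Its linear term $2J^2\phi\operatorname{tr}(BH)$ gives \eqref{eq:hessian}.
\end{proof}

\section{Stable frontals of corank $1$}\label{corank1}

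A finite frontal of corank $1$ can be written as
\[
f(w,y)=(w,P(w,y),z(w,y)),\qquad z_y=\mu P_y,\qquad \mu(0)=0,
\]
with $w\in\C^{n-1}$. The coefficient $p_l=z_{w_l}-\mu P_{w_l}$ of $dw_l$ satisfies $\p_yp_l=\mu_{w_l}P_y-P_{w_l}\mu_y$, so $\Omega_f\cong\OO_n/(P_y,\mu_y)$. The integers
\[
i=\dim\frac{\OO_n}{f^*\mf m_{n+1}}=\ord P(0,y),\qquad
j+1=\dim\frac{\OO_n}{\tilde f^*\mf m_{2n+1}}=\min\{i,\ord\mu(0,y)\}
\]
are invariants of $f$. We consider the map germ
\[
\sigma=(\p_yP,\dots,\p_y^{i-1}P,\ \p_y\mu,\dots,\p_y^j\mu)\colon(\C^n,0)\to(\C^{i+j-1},0).
\]

\begin{proposition}\label{prop:sigma}
The germ $f$ is stable if and only if $\sigma$ is a submersion. In that case $\ell(f)=i+j$.
\end{proposition}

\begin{proof}
Either condition implies that $\tilde f$ is immersive in codimension $1$, so we assume this. Then $P_y$ and $\mu_y$ are coprime, and
\[
R_f=\{(h;\dot P,\dot\mu)\in\OO_n^3: h_y=\dot\mu P_y-\dot P\mu_y\}\,/\,\OO_n(0;P_y,\mu_y).
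\]
Up to a function of $w$, such an $h$ is the generating function at $s=0$ of the frontal unfolding defined by $(P+s\dot P,\mu+s\dot\mu)$. By Lemma \ref{lem:trivial} and Proposition \ref{prop:sufficient}, $f$ is stable if and only if $M_f=R_f$.

The space $W=R_f/(w)R_f$ has the same description with $w=0$, and we now work in $\C\{y\}$. The functions $P$ and $z$ act on $W$ by
\[
P(h;\dot P,\dot\mu)=(Ph;P\dot P,P\dot\mu+h),\qquad z(h;\dot P,\dot\mu)=(zh;z\dot P,z\dot\mu+\mu h).
\]
Let $W_+$ consist of the classes of triples with $h(0)=0$, $\dot P\in(y^i)$ and $\dot\mu\in(y^{j+1})$. We claim that
\[
PW+zW=\C(P;0,1)+W_+ .
\]
The inclusion $\subseteq$ holds because $h-h(0)\in(y^{j+1})$ for every triple. Conversely, a triple in $W_+$ has $h\in(y^{i+j+1})$, so $h_1=h/P$ lies in $(y^{j+1})=(P,y\mu_y)$. Write $\dot\mu-h_1=P\dot\mu_1+\phi\mu_y$ with $\phi\in(y)$, and then $\dot P-\phi P_y=P\dot P_1$. Substitution shows that $(h_1;\dot P_1,\dot\mu_1)$ belongs to $W$, and its product with $P$ is the given class. This proves the claim. Therefore
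\[
\frac{R_f}{\mf m_{n+1}R_f}\cong\C\oplus\frac{\C\{y\}/(y^i)\oplus\C\{y\}/(y^{j+1})}{\C(0,1)+\C(P_y,\mu_y)},
\]
which has dimension $i+j$. The function $1$ spans the first summand, while $\mu$ and $p_l$ give $(-1,0)$ and $(P_{w_l},\mu_{w_l})$ in the second. So $M_f=R_f$ exactly when the derivatives of $(P,\mu)$ with respect to $w$ and $y$ span $\C\{y\}/(y^i)\oplus\C\{y\}/(y^{j+1})$ modulo constants. This says that $d\sigma_0$ is onto.
\end{proof}

For $i\ge2$ and $0\le j<i$, let $A_{i,j}$ be the germ in dimension $i+j-1$ given by
\[
P=y^i+\sum_{m=1}^{i-2}a_my^m,\qquad \mu=y^{j+1}+\sum_{m=1}^jb_my^m,\qquad z=\int_0^y\mu P_y\,dy,
\]
with $w=(a,b)$. We use the same name for its prisms, and write $A_{1,0}$ for an immersion.

\begin{theorem}\label{thm:corank1}
A frontal $f\colon(\C^n,0)\to(\C^{n+1},0)$ of corank $1$ is stable if and only if it is equivalent to some $A_{i,j}$ with
\[
i\ge2,\qquad 0\le j<i,\qquad i+j\le n+1.
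\]
These $\lfloor(n+2)^2/4\rfloor-1$ germs are pairwise inequivalent.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:sigma}, $A_{i,j}$ is stable, and its invariants are $(i,j)$. Let $f$ be stable with these invariants. If $n>i+j-1$, then \eqref{eq:ell} and Lemma \ref{lem:trivial} give a liftable field that does not vanish at $0$. Its flow makes $f$ a prism over a germ which is stable by Proposition \ref{prop:sigma}. So we may assume that $n=i+j-1$, and also that $z(w,0)=0$.

Let $(P_s,\mu_s)$, $s\in\C$, be the affine line joining the data of $f$ and of $A_{i,j}$. For $s$ outside a finite set, the corresponding frontal $f_s$ has invariants $(i,j)$ and $\sigma_s$ is invertible. Then $f_s$ is stable, and the origin is its only point with invariants $(i,j)$. The family is therefore locally trivial, by trivialisations that fix the origin. Since the complement of a finite set in $\C$ is connected, $f$ is equivalent to $A_{i,j}$.
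\end{proof}

\begin{remark}
Our indices agree with the table in \cite[\S6]{MNO}. The description of the indices in the conjecture that follows that table needs a correction. The algebra $\tilde f^*\OO_{2n+1}/f^*\mf m_{n+1}$ has dimension $i+j$ rather than $i$, and the range is the one given above.
\end{remark}

\begin{corollary}\label{cor:multi}
The stable multigerms of integral corank at most $1$ are classified by the unordered lists of stable monogerms $f_1,\dots,f_r$ of integral corank at most $1$ with $\sum\ell(f_m)\le n+1$. In corank at most $1$, these are the lists of germs $A_{i_m,j_m}$ with $\sum(i_m+j_m)\le n+1$.
\end{corollary}

\begin{proof}
By \cite[\S6]{MNO}, such a multigerm is stable if and only if its branches are stable and the spaces $\{\eta(0):\eta\in\Der(-\log f_m)\}$ are in general position. Integrating these fields, $f_m$ is the pullback of a germ with target $\C^{\ell(f_m)}$ by a submersion $\pi_m$. General position means that $(\pi_1,\dots,\pi_r)$ is a submersion, and we take it as part of the target coordinates.
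\end{proof}

\section{Stable frontals of integral corank $2$}\label{corank2}

A frontal of corank $2$ has $x=(w,g_1,g_2)$ in source coordinates $(w,u,v)$, where $g_1(0,u,v)$ and $g_2(0,u,v)$ have order at least $2$.

\begin{definition}
Such a frontal has \textbf{type $D$} if the quadratic parts of $g_1(0,u,v)$ and $g_2(0,u,v)$ are linearly independent.
\end{definition}

Note that a stable frontal of corank at least $2$ and multiplicity at most $5$ has type $D$.

\subsection{A lower bound for the dimension}

\begin{theorem}\label{thm:typeD}
Let $f$ be a stable frontal of type $D$ and integral corank $2$. Then $\ell(f)\ge6$, so $n\ge5$. If moreover $z\in(x)M_f$, then $\ell(f)\ge7$, so $n\ge6$.
\end{theorem}

\begin{proof}
The pencil of quadratic parts contains a non-degenerate form. By the Morse lemma with parameters, we may assume that $x=(w,t,q)$ with $t=uv$. Let $p_t$ and $\mu$ be the coefficients of $dt$ and $dq$ in $dz$. Put $\epsilon_m=u^m$ and $\epsilon_{-m}=v^m$ for $m\ge0$, and expand
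\[
q=\sum_{m\in\mathbb Z}a_m\epsilon_m,\qquad\mu=\sum_{m\in\mathbb Z}b_m\epsilon_m,\qquad a_m,b_m\in\C\{w,t\}.
\]
We may assume that $a_0=0$ and $a_2(0)\ne0$. Subtracting a function of $x$ from $z$, we may also assume that $z$ and $\mu$ vanish on $u=v=0$ and that $p_t(0)=0$. These changes affect neither $(x)M_f$ nor the class of $z$ modulo it.

Let $D=u\p_u-v\p_v$, and let $\langle h\rangle$ be the coefficient of $\epsilon_0$ in $h$. Then $\ker D=\C\{w,t\}$ and $D\OO_n=\{h:\langle h\rangle=0\}$. Contraction with $D$ identifies the $1$-forms modulo $dw,dt$ with the ideal $(u,v)$. Thus the frontal condition is $Dz=\mu Dq$, and a pair $(q,\mu)$ comes from a frontal if and only if
\begin{equation}\label{eq:period}
\langle\mu Dq\rangle=\sum_{m\ge1}m\,t^m(a_mb_{-m}-a_{-m}b_m)=0 .
\end{equation}
Also $Dp_t=\mu_vq_u-\mu_uq_v$, which gives $(u,v)Dp_t\subseteq(Dq,D\mu)$. Furthermore,
\[
\Omega_f\cong(u,v)/(Dq,D\mu,Dp_t),\qquad dh\mapsto Dh .
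\]

Let $\bar a_\pm,\bar b_\pm\in\C\{w\}$ be the restrictions of $a_{\pm1},b_{\pm1}$ to $t=0$, and let $\mf b$ be the ideal they generate. The locus of integral corank $2$ is $V(u,v,\mf b)$. Equation \eqref{eq:period} implies
\begin{equation}\label{eq:cone}
\bar a_+\bar b_-=\bar a_-\bar b_+ .
\end{equation}
Conversely, suppose that a deformation of $(q,\mu)$ satisfies \eqref{eq:cone}. Since $\langle v^2Dq\rangle=2a_2t^2$, there is a unique function $\rho$ of $w$, $t$ and the parameters such that $(q,\mu+\rho v^2)$ satisfies \eqref{eq:period}. This produces a frontal unfolding of $f$.

\smallskip
\emph{Step 1: $M_f=R_f$, and $\mf b$ has height $2$.}
By unique factorisation, $\bar a_\pm=cr_\pm$ and $\bar b_\pm=c'r_\pm$. Add an independent parameter to each of $c,c',r_+,r_-$. The resulting frontal unfolding is a prism over $f$, so it suffices to prove both claims for it. We may thus assume that $c,c',r_+,r_-$ have independent differentials. Then the proper ideal $\mf b=(c,c')(r_+,r_-)$ has height $2$.

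Let $h\in R_f$. Subtracting an element of $\C\{w\}p_t$, we may assume that $Dh=\dot\mu Dq-\dot qD\mu$. Applying $\langle\cdot\rangle$ shows that $(\dot q,\dot\mu)$ satisfies the linearisation of \eqref{eq:period}. In particular, the variations $\dot a_\pm,\dot b_\pm$ of $\bar a_\pm,\bar b_\pm$ satisfy
\[
r_-(c'\dot a_+-c\dot b_+)=r_+(c'\dot a_--c\dot b_-).
\]
As $r_+$ and $r_-$ are coprime, $c'\dot a_\pm-c\dot b_\pm=\lambda r_\pm$ for some $\lambda$. The ideal $(c,c')$ is either the unit ideal or a prime not containing $r_+$, so $\lambda=c'\dot c-c\dot c'$ for some $\dot c,\dot c'$. Since $c$ and $c'$ are coprime, there are $\dot r_\pm$ with
\[
\dot a_\pm=\dot cr_\pm+c\dot r_\pm,\qquad\dot b_\pm=\dot c'r_\pm+c'\dot r_\pm .
\]
Hence $(q+s\dot q,\mu+s\dot\mu)$ satisfies \eqref{eq:cone} after adding terms of order $s^2$. The correction $\rho$ is also of order $s^2$. We obtain a frontal unfolding whose generating function $h'$ at $s=0$ satisfies $Dh'=Dh$. So $h\in h'+\C\{w,t\}\subseteq M_f$.

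\smallskip
\emph{Step 2: a subspace of $M_f/(x)M_f$ annihilated by $z$.}
By Step 1, $T=\OO_n/M_f$ is identified with $d\OO_n\subseteq\Omega_f$. We have $(u,v)=D\OO_n\oplus t\C\{w,t\}$. Since $a_2$ is a unit, $\langle\cdot\rangle$ maps the ideal $(Dq,D\mu,Dp_t)$ onto $t\,(\mf b,t)$. Taking the coefficient of $uv$ therefore gives
\[
H:=\Omega_f/T\cong\C\{w\}/\mf b=\C\{x\}/(t,q,\mf b).
\]
In particular, $(u,v)^2\Omega_f\subseteq T$.

We claim that $z\in(x)\cdot(u,v)^2$. From $Dz=\mu Dq$ we get $z\in(u,v)^2$, and $(w)\cap(u,v)^2=(w)(u,v)^2$. So it is enough to prove the claim on $w=0$. There $t,q,p_t,\mu\in\mf m_2^2$, so $z\in\mf m_2^4$. On each coordinate axis $dz=\mu\,dq$, so $z$ is $q$ times a function of order at least $2$. Hence $z-q\chi$ vanishes on both axes for some $\chi\in\mf m_2^2$. It equals $t\chi'$, and $\chi'\in\mf m_2^2$ because $z-q\chi\in\mf m_2^4$.

Thus $z$ acts on $T$ as $\sum x_l\chi_l$, where each $\chi_l$ is a $\C\{x\}$-linear endomorphism of $T$. Since $\OO_n$ is free over $\C\{x\}$, $z$ annihilates
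\[
K=\Tor_1^{\C\{x\}}(T,\C)=\ker\big(M_f/(x)M_f\to\OO_n/(x)\big).
\]
Now $\ell(f)$ is the dimension of the cokernel of $z$ on $M_f/(x)M_f$, hence also of its kernel. So $\ell(f)\ge\dim K$. If $z\in(x)M_f$, this kernel also contains $1\notin K$, and $\ell(f)\ge\dim K+1$.

\smallskip
\emph{Step 3: $\dim K\ge6$.}
Write $\beta_m$ for Betti numbers over $\C\{x\}$. By \eqref{eq:resolution}, $\Omega_f$ is a torsion module of projective dimension $2$, so $\beta_1(\Omega_f)-\beta_2(\Omega_f)=\beta_0(\Omega_f)$. The long exact sequence of $0\to T\to\Omega_f\to H\to0$ then gives
\[
\dim K\ge\beta_0(\Omega_f)+\beta_2(H)-\beta_1(H).
\]
Let $\beta'_m$ be the Betti numbers of $\C\{w\}/\mf b$ over $\C\{w\}$. Then $\beta_1(H)=2+\beta_1'$ and $\beta_2(H)=1+2\beta_1'+\beta_2'$. As $\mf b$ has height $2$, we have $\beta_1'\ge2$ and $\beta_2'\ge1$. So $\beta_2(H)-\beta_1(H)\ge2$.

Finally, set $w=0$. The coefficient of $t^2$ in \eqref{eq:period} shows that the quadratic part of $\mu$ is a combination of those of $q$ and $t$. Hence the quadratic parts of $Dq$, $D\mu$ and $Dp_t$ span a line. Therefore $\beta_0(\Omega_f)\ge\dim\mf m_2/\mf m_2^3-1=4$.
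\end{proof}

\subsection{Generating stable frontals of integral corank $2$}
Both bounds are attained. We start from Mather's stable map germ
\[
g(u,v,a,b)=(X,Y,a,b),\qquad X=u^2+2av,\quad Y=v^2+2bu .
\]
Its Jacobian is a constant multiple of $J=uv-ab$. Let $R_g$ be defined like $R_x$, and set
\[
\kappa_1=2u^5+10au^3v-15a^2bu^2,\qquad\kappa_2=2v^5+10buv^3-15ab^2v^2 .
\]
Modulo $da$ and $db$ we have $d\kappa_1=5(u^3+3auv)\,dX-15a^2u\,dY$. So $\kappa_1\in R_g$, and $\kappa_2\in R_g$ by symmetry.

\begin{lemma}\label{lem:generators}
The functions $1,J^2,uJ^2,vJ^2,\kappa_1,\kappa_2,J^3$ minimally generate $R_g$ over $S=\C\{X,Y,a,b\}$.
\end{lemma}

\begin{proof}
Give $u,v,a,b$ degree $1$. The module $\Omega_g=\Omega^1_4/\OO_4\{dX,dY,da,db\}$ is generated by $du,dv$, with relations $u\,du=-a\,dv$ and $v\,dv=-b\,du$. Over $S$ it is a torsion module of projective dimension $1$, minimally generated by $du$, $dv$, $d(uv)$ and $u\,dv$. So it has a resolution $0\to S^4\to S^4\to\Omega_g\to0$. Since $\OO_4/S$ is free with basis $u,v,uv$, the module $R_g/S$ is the kernel of the induced map $S^4\to S\cdot u\,dv$. The cokernel of this map is $\Omega_g/d\OO_4$.

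The forms $au\,dv=-u^2du$ and $uv\,dv=-bu\,du$ are exact, and $u^3dv\equiv-3u^2v\,du=3auv\,dv$ modulo exact forms. So $a$ and $X$ annihilate the cokernel, and by symmetry so do $b$ and $Y$. Thus $R_g/S$ is the module of Koszul syzygies of $(X,Y,a,b)$, shifted by $2$. Its minimal generators have degrees $4,5,5,5,5,6$.

It remains to check independence modulo $\mf m_SR_g$. In degree $4$, $J^2\notin S$: otherwise, comparing the weights $(1,0),(0,1),(2,-1),(-1,2)$ of $u,v,a,b$, it would be a combination of $XY$ and $a^2b^2$. Modulo $(a,b)$, the module $\mf m_SR_g$ vanishes in degree $5$ and consists of polynomials in $u^2,v^2$ in degree $6$. The other five functions reduce to $u^3v^2$, $u^2v^3$, $2u^5$, $2v^5$ and $u^3v^3$.
\end{proof}

We say that a frontal $(x,z)$ is \textbf{weighted homogeneous} if its components are so for some integer weights with $\deg z\ne0$. We allow weights of any sign, and we allow $p(0)\neq0$. This includes all germs that are weighted homogeneous with positive weights. Euler's identity gives $z\in(x)M_f$.

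\begin{theorem}\label{thm:examples}
The frontal
\[
f=\big(X,Y,a,b,\lambda,\ J^2+\kappa_1+\kappa_2+\lambda J^3\big)\colon\C^5\to\C^6
\]
is stable and has integral corank $2$ at every point of the $\lambda$-axis. These germs and their prisms give uncountably many equivalence classes in each dimension $n\ge5$. The frontal
\[
f'=\big(X,Y,a,b,\lambda_1,\lambda_2,\ J^2+\kappa_1+\lambda_1\kappa_2+\lambda_2J^3\big)\colon(\C^6,0)\to(\C^7,0)
\]
is stable, weighted homogeneous and of integral corank $2$.
\end{theorem}

\begin{proof}
Write $f=(x,z)$ and fix a point of the $\lambda$-axis. Since $z$ has order $4$ in $u,v,a,b$, the $p_i$ have order at least $2$, so the integral corank is $2$. The term $\lambda J^3$ makes $\tilde f$ immersive in codimension $1$, as in the proof of Proposition \ref{prop:necessary}(4).

If a source field $\xi$ preserves $\C\{x\}$, then $\xi(z)=\sum\xi(x_i)p_i$ lies in $M_f\cap R_x$. This applies to $\p_\lambda$ and to the Euler fields $E_1,E_2$ of the two gradings used in Lemma \ref{lem:generators}. It also applies to
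\[
\xi_1=(uv-3ab)\p_u-bu\,\p_v-X\p_a ,
\]
which satisfies $\xi_1X=-4aY$, $\xi_1Y=-6ab^2$ and $\xi_1J=vJ$, and to the symmetric field $\xi_2$. We have $\p_\lambda z=J^3$. Modulo $J^3$ and the maximal ideal of $\C\{x\}$ times $R_x$,
\begin{gather*}
z\equiv J^2+\kappa_1+\kappa_2,\qquad E_1z\equiv2J^2+5\kappa_1,\qquad E_2z\equiv2J^2+5\kappa_2,\\
\xi_1z\equiv2vJ^2,\qquad\xi_2z\equiv2uJ^2 .
\end{gather*}
The first three classes are independent. By Lemma \ref{lem:generators} and Nakayama's lemma, $R_x\subseteq M_f$.

Now let $h\in R_f$, so that $dh\equiv\sum\dot x_i\,dp_i$ modulo the $dx_i$. As $x$ is a stable map, $\dot x_i=\xi(x_i)+\eta_i\circ x$ for some fields $\xi$ and $\eta$. Since $\sum\xi(x_i)\,dp_i=\sum\xi(p_i)\,dx_i$, we get $h-\sum\eta_ip_i\in R_x$. Thus $R_f=M_f$, and $f$ is stable by Proposition \ref{prop:sufficient}.

By Theorem \ref{thm:typeD}, $\ell(f)=6$ at every point of the axis. Ephraim's theorem \cite{Ephraim} says that the points at which a hypersurface has a given analytic type form a smooth germ, whose tangent space consists of the values of the tangent vector fields. By \eqref{eq:ell}, this germ is a point for $f$, and it is the trivial factor for a prism over $f$. So each equivalence class meets the axis in a discrete set, and there are uncountably many classes.

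The proof of stability applies equally to $f'$, with $\p_{\lambda_1}z=\kappa_2$ and $\p_{\lambda_2}z=J^3$. For the weights $(2,3,1,4,-5,-5)$, $f'$ is weighted homogeneous with $\deg z=10$.
\end{proof}

\section{A bound for the multiplicity}\label{multiplicity}

For more degenerate germs we have no description of all the unfoldings. We use only that $M_f$ has few generators and yet contains $J^2\OO_n$.

Let $f$ be stable, of integral corank $k\ge2$. For $(\dot x,\dot p)\ne0$, the equation
\begin{equation}\label{eq:incidence}
\dot x+B\dot p=0
\end{equation}
has either no solution or imposes $n$ independent conditions on the symmetric matrix $B$. The exceptional fibre of the blow-up of the ideal $(x,p)$ has dimension $n-1$. So for general $B$ the linear forms $x_B$ have no common zero on it, and $(x_B)$ is a reduction of $(x,p)$. Replacing $f$ by $f_B$, which is stable by Lemma \ref{lem:rotation} and has the same integral corank, \emph{we assume that the $p_i$ are integral over $(x)$}. In particular, $f$ has corank $k$.

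Write $x=(g_1,\dots,g_k,w)$, where the $w$ are source coordinates and $g_i|_{w=0}\in\mf m_k^2$. After a general linear change of the $g_i$, let
\[
C=\{w=0,\ g_2=\dots=g_k=0\},\qquad t=g_1|_C .
\]
This is a reduced complete intersection curve, on which $dz=p_1\,dt$ and $J$ vanishes only at $0$. Let $\tilde\OO$ be the normalisation of $\OO_C$. On a branch $b$, put $e_b=\ord_bt$ and $\nu_b=\ord_b/e_b$. Then $e=e(f)=\sum e_b$. We set $N=\max_b\nu_b(J)$, and we denote by $M_C$ the image of $M_f$ in $\OO_C$.

\begin{lemma}\label{lem:orders}
With this notation:
\begin{enumerate}
\item $\ord_bJ=c_b+e_b-1$, where $c_b$ is the order of the conductor of $C$ on $b$;
\item if $h\in\tilde\OO$ and $\nu_b(h)>3N$ for all $b$, then $h\in tM_C$;
\item $N\le k-k\,e^{-1/k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dualising module of $C$ is generated by $dt/J$. So the conductor consists of those $\phi$ for which $\phi\,dt/J$ is holomorphic on the normalisation. This gives (1). In (2), it shows that $h/(tJ^2)\in\OO_C$, and $J^2\OO_C\subseteq M_C$.

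For (3), take a log resolution of the ideal $(g)\subset\OO_k$. Since $C$ is general, each branch is given by $\theta=0$ near a general point of an exceptional divisor $E=\{\tau=0\}$, in coordinates with $g_1=\tau^{e_b}$ and $g_i=\tau^{e_b}\theta_i$. The form $dg_1\wedge\dots\wedge dg_k$ has order $ke_b-1$ along $E$. If $A_E$ is the log discrepancy of $E$ and $\gamma$ is the log canonical threshold of $(g)$, then
\[
\nu_b(J)=k-A_E/e_b\le k-\gamma .
\]
By the theorem of de Fernex, Ein and Musta\c t\u a \cite{DEM}, an $\mf m_k$-primary ideal of multiplicity $e$ and log canonical threshold $\gamma$ satisfies $e\ge(k/\gamma)^k$.
\end{proof}

The $\C\{t\}$-module $M_C$ is free, and it has rank $e$ because it contains $J^2\OO_C$. So the local algebra $A=M_C/tM_C$ satisfies $\dim A=e$ and $\dim A/zA\le n+1$. In particular,
\begin{equation}\label{eq:count}
\dim A\le n+2+\dim z\mf m_A .
\end{equation}
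The same inequality holds for any union of branches of $C$, with $\dim A$ the sum of the corresponding $e_b$.

\begin{proposition}\label{prop:bound}
Let $m\ge1$ be an integer. If $3N\le2m$, then $e\le m(n+1)$. If $3N\le2m+1$, then $e\le m(n+1)+1$.
\end{proposition}

\begin{proof}
On every branch $\nu_b(p_i)\ge1$. Since $dz=p_1\,dt$, the function $z'=z-\frac12tp_1$ has $\nu_b(z')>2$. It equals $z$ in $A$. By Lemma \ref{lem:orders}(2), $z^mA=0$ in the first case and $z^m\mf m_A=0$ in the second. Each quotient $z^lA/z^{l+1}A$ has dimension at most $n+1$.
\end{proof}

Since $N<k$ and $e\ge2^k$, we obtain a bound in every dimension.

\begin{corollary}
The integral corank $k\ge2$ of a stable frontal satisfies
\[
2^k\le\lceil3k/2\rceil(n+1).
\]
\end{corollary}

\begin{remark}\label{rem:gain}
Consider a union of branches, with parameters $\tau$ such that $t=\tau^r$ on all of them. Suppose that there are constants $\gamma_i$ such that each $\bar p_i=p_i-\gamma_it$ has order at least $r+1$ on these branches. Then
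\[
\bar z=z-\frac{\gamma_1}2t^2-\frac r{2r+1}\,t\bar p_1
\]
has order at least $2r+2$. So $z\mf m_A$ is represented by functions of order at least $3r+3$.
\end{remark}

\section{Stable frontal map germs in dimension $3$}\label{dimension3}

We now combine the last two sections. Proposition \ref{prop:bound} leaves only a few possibilities for the curve $C$, which we reduce to type $D$.

\begin{theorem}\label{thm:integral}
If $n\le3$, every stable frontal $f\colon(\C^n,0)\to(\C^{n+1},0)$ has integral corank at most $1$.
\end{theorem}

\begin{proof}
Suppose that the integral corank is $k\ge2$, and use the notation of \S\ref{multiplicity}. As $n+1\le4$, Proposition \ref{prop:bound} gives the following implications:
\[
\begin{array}{c|ccccc}
N\le&1&4/3&5/3&2&3\\\hline
e\le&5&8&9&12&17
\end{array}
\]
We use them alternately with Lemma \ref{lem:orders}(3).

\smallskip
\emph{The case $k=2$.} By Theorem \ref{thm:typeD}, it suffices to show that $e\le5$. Starting from $N<2$, we obtain in turn $e\le12$, $N<5/3$, $e\le9$, $N\le4/3$, $e\le8$ and $N<1.3$. Since $e<9$, the plane curve $C$ has multiplicity $2$, so it is an $A_m$ singularity.

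If $m$ is even, there is one branch, $c_b=m$ and $N=1+(m-1)/e$. Hence $m=2$. If $m$ is odd, there are two branches, $c_b=(m+1)/2$ and $N=1+(m-1)/(2\min e_b)$. Hence either $m=1$, or $m=3$ and both $e_b$ equal $4$.

If $m=1$, then $N=1$ and $e\le5$.

If $m=2$, then $t=\tau^e$, $\OO_C=\C+\tau^2\tilde\OO$ and $\ord J=e+1$. Thus $tM_C\supseteq\tau^{3e+4}\tilde\OO$, and Remark \ref{rem:gain} applies with $r=e$. If all the $\bar p_i$ have order at least $e+2$, then $z\mf m_A$ is represented in $\tau^{3e+4}\tilde\OO$. Otherwise some $d\bar p_i/dt$ has order $1$. By \eqref{eq:hessian}, $tM_C$ then contains the function $tJ^2\,d\bar p_i/dt$ of order $3e+3$, and so it contains $\tau^{3e+3}\tilde\OO$. In both cases $z\mf m_A=0$, and \eqref{eq:count} gives $e\le5$.

If $m=3$, then $e=8$, $t=\tau^4$ and $\ord J=5$ on both branches. Suppose first that each $p_i/t$ takes the same value at the origin of both branches. By Remark \ref{rem:gain}, $z\mf m_A$ is represented in $\tau^{15}\tilde\OO$, while $tM_C\supseteq\tau^{16}\tilde\OO$. Otherwise some $dp_i/dt$ takes two different values. Since the branches are smooth, $1$ and $dp_i/dt$ then generate $\tilde\OO$ over $\OO_C$, and \eqref{eq:hessian} gives $tM_C\supseteq\tau^{14}\tilde\OO$. The function $z'=z-\frac12tp_1$ has order at least $9$, so $z\mf m_A$ is represented in $\tau^{13}\tilde\OO$. In both cases $\dim z\mf m_A\le2$, and \eqref{eq:count} gives $8\le7$, which is absurd.

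\smallskip
\emph{The case $k=3$.} Starting from $N<3$, we obtain in turn $e\le17$, $N<2$, $e\le12$ and
\[
N\le3-3\cdot12^{-1/3}<\tfrac53+\tfrac1{36}.
\]
As $N$ is a fraction with denominator at most $12$, it follows that $N\le5/3$. Hence $e\le9$.

Let $Q_i$ be the quadratic part of $g_i$. The multiplicity of $C$ is at most $e/2<5$, so $Q_2$ and $Q_3$ are non-zero and coprime. Blow up the origin, and let $\tilde g_i$ be $g_i$ divided by the square of an equation of the exceptional divisor. The strict transform of $C$ is $\tilde g_2=\tilde g_3=0$, so
\[
e=8+\sum\dim\OO/(\tilde g_1,\tilde g_2,\tilde g_3),
\]
where the sum is over the common zeros of the $Q_i$ in $\mathbb P^2$. There is thus at most one common zero. If there is one, the $\tilde g_i$ are local coordinates at it, so the general conics $Q_2$ and $Q_3$ meet transversally there.

The two conics therefore meet at least three times outside $Q_1=0$. By Sard's theorem and the general choice of coordinates, the Jacobian of $(Q_1,Q_2,Q_3)$ does not vanish at these points. They are consequently distinct, and no three are collinear because $Q_2$ and $Q_3$ are coprime. So $C$ contains a union $C'$ of three smooth branches with independent tangents, on which $t=\tau^2$ and $\ord J=3$. We now work on $C'$. Here $\OO_{C'}=\C+\tau\tilde\OO$, so $tM_{C'}\supseteq\tau^9\tilde\OO$.

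The quadratic parts $P_i$ of the $p_i$ satisfy $\sum dP_i\wedge dQ_i=0$. The map $P\wedge Q\mapsto dP\wedge dQ$ is injective, since $\Lambda^2S^2\C^3$ is an irreducible $GL_3$-module. So $\sum P_i\wedge Q_i=0$. The $Q_i$ are independent, so Cartan's lemma shows that each $P_i$ is a combination of them. Hence Remark \ref{rem:gain} applies with $r=2$, and $z\mf m_A=0$. Now \eqref{eq:count} gives $6\le5$, a contradiction.
\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{clc}
Name & Normal form & $\ell$\\\hline\hline
$A_{1,0}$ & $(u,v,y,0)$ & $1$\\
$A_{2,0}$ & $(u,v,y^2,y^3)$ & $2$\\
$A_{2,1}$ & $(u,v,y^2,uy^3)$ & $3$\\
$A_{3,0}$ & $(u,v,y^3+uy,3y^4+2uy^2)$ & $3$\\
$A_{3,1}$ & $(u,v,y^3+uy,36y^5+45vy^4+20uy^3+30uvy^2)$ & $4$\\
$A_{4,0}$ & $(u,v,y^4+uy^2+vy,24y^5+20uy^3+15vy^2)$ & $4$\\
$D_4$ & $(y,3u^2+yv,3v^2+yu,2u^3+2v^3+yuv)$ & $4$
\end{tabular}
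\medskip
\caption{All stable frontal map germs $(\C^3,0)\to(\C^4,0)$.}\label{table}
\end{table}

\begin{theorem}\label{thm:list}
A frontal $(\C^3,0)\to(\C^4,0)$ of any corank is stable if and only if it is equivalent to a germ in Table \ref{table}. There are exactly fifteen classes of stable frontal multigerms $(\C^3,S)\to(\C^4,0)$, monogerms included. They correspond to the unordered lists of germs in the table with $\sum\ell\le4$.
\end{theorem}

\begin{proof}
Let $f$ be stable. By Theorem \ref{thm:integral}, its integral corank is $0$ or $1$. If it is $0$, then $f$ is a stable wave front. In dimension $3$ these are Arnol'd's $A_i=A_{i,0}$, with $i\le4$, and $D_4$ \cite[\S21]{AGV}.

Suppose that the integral corank is $1$, and consider the unfolding $F=(f_B,B)$ over all symmetric matrices. Let $Z$ be the set of points where $\tilde F$ is not immersive and $F$ has corank at least $2$. The non-immersive locus of $\tilde f$ has codimension at least $2$. At each of its points, the image of $d(x,p)$ has dimension $n-1$, and $f_B$ has corank at least $2$ only if some non-zero vector of that image satisfies \eqref{eq:incidence}. Such matrices $B$ have codimension at least $n-(n-2)=2$. So $Z$ has codimension at least $4$. Since $F$ is a prism over a germ of dimension $3$, $Z$ is empty. Thus $f$ has corank $1$, and Theorem \ref{thm:corank1} applies.

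The branches of a stable multigerm are stable, so the second claim follows from Corollary \ref{cor:multi}. The numbers of lists with $\sum\ell=1,2,3,4$ are $1,2,4,8$.
\end{proof}

For weighted homogeneous germs we can determine the exact range.

\begin{theorem}\label{thm:wh}
A weighted homogeneous stable frontal that is not a wave front has multiplicity at most $n$. All weighted homogeneous stable frontals of dimension $n$ have integral corank at most $1$ if and only if $n\le5$.
\end{theorem}

\begin{proof}
Since $z\in(x)M_f$, the ring $M_f$ has $\ell(f)\le n+1$ generators over $\C\{x\}$. Its rank is $e(f)$. If $e(f)\ge n+1$, it is therefore free. Regard $R_x\subseteq M_f\subseteq\OO_n$ as stalks of coherent sheaves on the target of $x$. At nearby points, the first sheaf contains the idempotents that separate the points of a fibre of $x$. So the last two sheaves agree outside the image of the non-immersive locus of $\tilde f$, which has codimension at least $2$. As both are free, $M_f=\OO_n$, and $f$ is a wave front.

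If $n\le5$ and the integral corank is at least $2$, it follows that $e(f)\le5$. Then $f$ has type $D$, contrary to Theorem \ref{thm:typeD}. For $n\ge6$, Theorem \ref{thm:examples} provides germs of integral corank $2$.
\end{proof}

Without homogeneity, Theorems \ref{thm:examples} and \ref{thm:integral} decide every dimension except $n=4$. There our estimates do not exclude all multiplicities greater than $5$. Theorems \ref{thm:typeD} and \ref{thm:wh} support the following statement, which we have not proved.

\begin{conjecture}
Every stable frontal $(\C^4,0)\to(\C^5,0)$ has integral corank at most $1$.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{AGV}
V.~I. Arnol'd, S.~M. Gusein-Zade and A.~N. Varchenko.
\newblock {\em Singularities of differentiable maps, Volume 1}.
\newblock Birkh\"auser, Boston, 1985.

\bibitem{BI}
I.~A. Bogaevski and G.~Ishikawa.
\newblock Lagrange mappings of the first open Whitney umbrella.
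\newblock {\em Pacific J. Math.}, 203(1):115--138, 2002.

\bibitem{BE}
D.~A. Buchsbaum and D.~Eisenbud.
\newblock What makes a complex exact?
\newblock {\em J. Algebra}, 25:259--268, 1973.

\bibitem{DEM}
T.~de~Fernex, L.~Ein and M.~Musta\c t\u a.
\newblock Multiplicities and log canonical threshold.
\newblock {\em J. Algebraic Geom.}, 13:603--615, 2004.

\bibitem{Ephraim}
R.~Ephraim.
\newblock Isosingular loci and the Cartesian product structure of complex analytic singularities.
\newblock {\em Trans. Amer. Math. Soc.}, 241:357--371, 1978.

\bibitem{Givental}
A.~B. Givental'.
\newblock Singular Lagrangian manifolds and their Lagrangian maps.
\newblock {\em J. Soviet Math.}, 52:3246--3278, 1990.

\bibitem{Ishikawa05}
G.~Ishikawa.
\newblock Infinitesimal deformations and stabilities of singular Legendre submanifolds.
\newblock {\em Asian J. Math.}, 9, 2005. arXiv:math/0311182.

\bibitem{Ishikawa18}
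G.~Ishikawa.
\newblock Singularities of frontals.
\newblock In {\em Singularities in generic geometry}, Adv. Stud. Pure Math. 78, pages 55--106, 2018.

\bibitem{MN}
D.~Mond and J.~J. Nu\~no-Ballesteros.
\newblock {\em Singularities of mappings}.
\newblock Grundlehren der mathematischen Wissenschaften 357. Springer, Cham, 2020.

\bibitem{MNO}
C.~Mu\~noz-Cabello, J.~J. Nu\~no-Ballesteros and R.~Oset Sinha.
\newblock Deformations of corank $1$ frontals, 2023.
\newblock arXiv:2302.13621.

\bibitem{MNO2}
C.~Mu\~noz-Cabello, J.~J. Nu\~no-Ballesteros and R.~Oset Sinha.
\newblock A proof of the Mond conjecture for wave fronts, 2024.
\newblock arXiv:2407.16635.

\bibitem{Nishimura}
T.~Nishimura.
\newblock Jacobian-squared function-germs, 2018.
\newblock arXiv:1806.10208.

\bibitem{Nuno}
J.~J. Nu\~no-Ballesteros.
\newblock Unfolding plane curves with cusps and nodes.
\newblock {\em Proc. Roy. Soc. Edinburgh Sect. A}, 145(1):161--174, 2015.

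\end{thebibliography}
\end{document}
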